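# A short proof of the Hadassi–Sodin theorem on unimodular Taylor coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(z)=\sum\omega_nz^n/n!$ be an entire function of exponential type with $|\omega_n|=1$ on a set of positive lower density. Hadassi and Sodin proved that either $F$ is an exponential or its number of zeros grows linearly. We give a short elementary proof, based on one interpolating polynomial and one application of Rolle's theorem. The proof also yields an explicit constant and a version for upper density.

## 1. Introduction

For an entire function
$$F(z)=\sum_{n\ge0}\omega_n\frac{z^n}{n!},$$
let $\Lambda=\{n\ge0:|\omega_n|=1\}$, and let $n_F(R)$ be the number of zeros of $F$ in $|z|\le R$, counted with multiplicity. The lower and upper densities of $\Lambda$ are the lower and upper limits of $\#(\Lambda\cap[1,N])/N$. We write $M(r,f)=\max_{|z|\le r}|f(z)|$. The function $F$ has *exponential type at most* $\sigma$ if $\log M(r,F)\le(\sigma+o(1))r$. If $\Lambda$ is infinite, then $\sigma\ge\limsup|\omega_n|^{1/n}\ge1$.

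### Previous results

Carlson proved in 1915 that if all $\omega_n$ are unimodular and the zeros $\lambda$ of $F$ satisfy $\sum1/|\lambda|<\infty$, then $F$ is an exponential (see the accounts in [EO] and [HS]). Eremenko and Ostrovskii [EO, Theorem 1] replaced the condition on the zeros by exponential decay of $F$ on one ray.

The strongest known result on the zeros is due to Hadassi and Sodin [HS, Theorem 3]. If $F$ has exponential type at most $\sigma$ and $\Lambda$ has lower density $d>0$, then either $F$ is an exponential, or $\liminf n_F(R)/R$ is at least a positive constant depending only on $d$ and $\sigma$. Their Theorem 1 is the case where all $\omega_n$ are unimodular. Their constant is not explicit, and theirs is the only earlier proof I know.

### The result

For $0<d\le1\le\sigma$, put
$$\chi(d,\sigma)=\frac{d^2}{3\cdot10^6\,\sigma\log(10^4\sigma/d)}.$$

**Theorem.** *Let $F$ be an entire function of exponential type at most $\sigma$ that is not of the form $\Theta e^{\gamma z}$ with $|\Theta|=|\gamma|=1$.*

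*(a) If $\Lambda$ has lower density $d>0$, then $\displaystyle\liminf_{R\to\infty}\frac{n_F(R)}R\ge\chi(d,\sigma)$.*

*(b) If $\Lambda$ has upper density $d>0$, then $\displaystyle\limsup_{R\to\infty}\frac{n_F(R)}R\ge\chi(d,\sigma)$.*

Part (a) is the full Hadassi–Sodin theorem. If all $\omega_n$ are unimodular, we may take $d=\sigma=1$ and obtain [HS, Theorem 1] with the constant $3\cdot10^{-8}$.

The main contribution is the proof. The explicit constant and part (b) are new by-products. The separate result [HS, Theorem 2], on coefficients bounded above and below, is not treated here.

### What is simpler

The proof in [HS] interpolates the correlations $\omega_n\bar\omega_{n+h}$ in half-discs, using contour integrals with Gamma factors. An additive-combinatorial lemma selects a shift $h$ that transfers information from large indices to small ones. The argument is run once for the moduli and once for the phases, and then quadratic phases are excluded. It also needs a bootstrap showing that $|\alpha|$ is at most about $1$ in a local factorization $F=e^{\alpha z}G$.

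Two observations remove these steps.

1. Leibniz's rule for $e^{\alpha z}G$ already is an interpolation formula. It gives a polynomial $P$ with $\omega_n=\alpha^nP(n)$ for $n\le N$. A geometric series bounds $P$ on a *full disc centred at the origin*, so small indices are directly accessible.
2. By Rolle's theorem, the *derivative* of $|\alpha|^{2x}|P(x)|^2-1$ has many real zeros. The exponential factors out of this derivative, so crude bounds on $|\alpha|$ suffice.

Several ideas are inherited. Multiplying an interpolating function by its reflection is Carlson's idea. Concluding that the interpolating function has no zeros is credited to Katsnelson in [EO]. From [HS] I take the local factorization, the use of many zeros to obtain exponential smallness, and the use of second differences of the logarithm. Newton interpolation, and the use of Rolle's theorem to eliminate a term of an exponential polynomial, are classical. No result of [EO] or [HS] is used below.

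## 2. A classical lemma

We use the following form of the Borel–Carathéodory inequality twice.

**Lemma.** *Let $f$ be holomorphic and zero-free in $|z|<R$, with $f(0)=1$ and $|f|\le e^{KR}$. Then $f(z)=e^{\alpha z+h(z)}$, where $h$ is holomorphic,*
$$|\alpha|\le2K,\qquad\text{and}\qquad|h(z)|\le\frac{4K|z|^2}{R}\quad\text{for }|z|\le R/2.$$

*Proof.* Write $\log f=\sum_{j\ge1}c_jz^j$. On a circle $|z|=\rho<R$, the function $KR-\log|f|$ is nonnegative and has mean $KR$. Its $j$-th Fourier coefficient is $-c_j\rho^j/2$, so $|c_j|\rho^j\le2KR$. Letting $\rho\to R$ gives $|c_j|\le2KR^{1-j}$. Take $\alpha=c_1$ and sum the geometric series over $j\ge2$. ∎

## 3. Proof of the theorem

Suppose that the inequality in (a) or in (b) fails. By continuity, it still fails when $\chi(d,\sigma)$ is replaced by $\chi(\delta,\sigma)$ for some $\delta\in(0,d)$. Put $A=10^4\sigma/\delta$, so that $\chi(\delta,\sigma)=\delta/(300A\log A)$. Then infinitely many positive integers $N$ satisfy
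$$\#(\Lambda\cap[1,N])\ge\delta N\qquad\text{and}\qquad n_F(30AN)\log A\le\frac{\delta N}{10}.\tag{1}$$
Indeed, in case (a) the first inequality holds for all large $N$, and the second holds for infinitely many $N$ because $n_F$ is nondecreasing. In case (b) the first holds for infinitely many $N$ and the second for all large $N$.

We show that (1) forces $F=\Theta e^{\gamma z}$ with $|\Theta|=|\gamma|=1$. From now on, $N$ tends to infinity through integers satisfying (1). Constants in $O(\cdot)$ do not depend on $N$. Put
$$E=e^{\delta N/5}.$$

### Step 1. Factoring out an exponential

*There is $\alpha=\alpha_N$ with $|\alpha|\le6\sigma$ such that $G(z)=e^{-\alpha z}F(z)$ satisfies*
$$M(30N,G)\le E.\tag{2}$$

Let $r=30N$, $R=Ar$, $t=r/A$ and $m=n_F(R)$. Let $cz^p$ be the first nonzero term of the Taylor series of $F$, and put
$$Q(z)=cz^p\prod_{0<|\lambda|\le R}\Bigl(1-\frac z\lambda\Bigr),$$
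where $\lambda$ runs over the zeros of $F$ with multiplicity. This polynomial has degree $m$. The function $f=F/Q$ is entire and zero-free in $|z|\le R$, with $f(0)=1$.

On $|z|=2R$ we have $|Q|\ge|c|$. Hence $M(R,f)\le M(2R,F)/|c|\le e^{3\sigma R}$ for large $N$. The Lemma gives
$$F=Qe^{\alpha z+h}\ \text{ in }|z|<R,\qquad|\alpha|\le6\sigma,\qquad M(r,h)\le\frac{12\sigma r^2}{R}=12\sigma t.$$
Since $Q=Fe^{-\alpha z-h}$, it follows that $M(t,Q)\le M(t,F)e^{18\sigma t}\le e^{20\sigma t}$ for large $N$. The maximum principle for $Q(z)/z^m$ in $|z|\ge t$ gives $M(r,Q)\le A^mM(t,Q)$. As $G=Qe^h$, we obtain from (1)
$$\log M(r,G)\le m\log A+32\sigma t\le0.1\,\delta N+0.096\,\delta N.$$
This proves (2).

### Step 2. Interpolating the coefficients

*We have $|\alpha|>1/2$, and there is a polynomial $P=P_N$ such that*
$$\omega_n=\alpha^nP(n)\quad(0\le n\le N),\qquad M(6N,P)\le2E.\tag{3}$$

Write $G=\sum b_jz^j$. By (2) and Cauchy's estimate, $|b_j|\le E(30N)^{-j}$. Let $(s)_j=s(s-1)\cdots(s-j+1)$, with $(s)_0=1$. Leibniz's rule gives
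$$\omega_n=F^{(n)}(0)=\sum_{j=0}^nb_j\,(n)_j\,\alpha^{n-j}.\tag{4}$$

By (1), there is $n\in\Lambda$ with $\delta N\le n\le N$. If $|\alpha|\le1/2$, then (4) for this $n$ gives
$$1=|\omega_n|\le E\,2^{-n}\sum_{j\ge0}15^{-j}\le2e^{\delta N/5}\,2^{-\delta N},$$
which is false for large $N$. So $|\alpha|>1/2$.

Now set
$$P(s)=\sum_{j=0}^Nb_j\,\alpha^{-j}\,(s)_j.$$
Since $(n)_j=0$ for integers $j>n\ge0$, the identity in (3) is (4). For $|s|\le6N$ and $j\le N$ we have $|(s)_j|\le(7N)^j$. Therefore $|P(s)|\le E\sum_{j\ge0}(14/30)^j\le2E$.

### Step 3. The polynomial has no zeros near the origin

*There is $\eta\in(0,1)$, independent of $N$, such that $P$ has no zeros in $|s|\le\eta N$ for large $N$.*

Put $\beta=2\log|\alpha|$ and $B=2\log(6\sigma)$. By Steps 1 and 2, $|\beta|\le B$. Define the entire functions
$$H(s)=P(s)\overline{P(\bar s)},\qquad\Phi(s)=e^{\beta s}H(s),\qquad D(s)=H'(s)+\beta H(s),$$
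so that $\Phi'(s)=e^{\beta s}D(s)$. By (3), $M(6N,H)\le4E^2$. Cauchy's estimate on discs of radius $1$ then gives $M(5N,D)\le4(1+B)E^2$.

The function $\Phi$ is real on the real axis, and $\Phi(n)=|\omega_n|^2=1$ for $n\in\Lambda\cap[0,N]$. By Rolle's theorem and (1), $D$ has distinct zeros $x_1,\dots,x_k\in[0,N]$ with $k\ge\delta N-1$.

Let $W(s)=\prod_{i=1}^k(s-x_i)$. Then $|W|\le(2N)^k$ on $|s|\le N$, and $|W|\ge(4N)^k$ on $|s|=5N$. The maximum principle for the polynomial $D/W$ gives
$$M(N,D)\le2^{-k}M(5N,D)=O\bigl(2^{-\delta N}e^{2\delta N/5}\bigr)=O\bigl(e^{-\delta N/4}\bigr),$$
because $\log2-\frac25>\frac14$.

Take $\eta=\delta/(8B)$. In the disc $|s|\le\eta N$ we have $|e^{\beta s}|\le e^{\delta N/8}$, so $\Phi'=O(e^{-\delta N/8})$ there. For large $N$ this disc contains the point $n_0=\min\Lambda$, at which $\Phi(n_0)=1$. Integrating from $n_0$, we get
$$\Phi(s)=1+O\bigl(Ne^{-\delta N/8}\bigr)\qquad\text{uniformly for }|s|\le\eta N.$$
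So for large $N$ neither $\Phi$ nor its factor $P$ vanishes in this disc.

### Step 4. The coefficients form a geometric progression

The number $P(0)=\omega_0$ does not depend on $N$, and it is nonzero by Step 3. By (3), $|P/\omega_0|\le e^N$ in $|s|<\eta N$ for large $N$. Apply the Lemma to $P/\omega_0$ in this disc, with $K=1/\eta$. It gives a number $a=a_N$ such that
$$P(s)=\omega_0\exp\bigl(as+O(|s|^2/N)\bigr),\qquad|s|\le\eta N/2.$$

Fix $n\ge0$. For large $N$, this formula and (3) show that $\omega_n,\omega_{n+1},\omega_{n+2}$ are nonzero and that
$$\frac{\omega_n\,\omega_{n+2}}{\omega_{n+1}^2}=\frac{P(n)P(n+2)}{P(n+1)^2}=\exp\Bigl(O\bigl((n+2)^2/N\bigr)\Bigr).$$
The left side does not depend on $N$, so it equals $1$.

Thus $\omega_n=\Theta\gamma^n$ for all $n$, for some $\Theta,\gamma\ne0$. That is, $F(z)=\Theta e^{\gamma z}$. Since $\Lambda$ has at least two elements, $|\Theta|=|\gamma|=1$. This contradicts the hypothesis and proves the theorem. ∎

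## 4. A remark on the constant

The constant $\chi$ has not been optimized, but it cannot be made independent of $d$. For an integer $q\ge2$, take $\omega_n=\cos(\pi n/q)$. Then
$$F(z)=e^{z\cos(\pi/q)}\cos\bigl(z\sin(\pi/q)\bigr)$$
has type $1$, the set $\Lambda$ has density $d=1/q$, and $n_F(R)/R\to\frac2\pi\sin(\pi d)\le2d$.

## References

[EO] A. Eremenko and I. Ostrovskii, *On the "pits effect" of Littlewood and Offord*, Bull. London Math. Soc. 39 (2007), 929–939; arXiv:0710.2870.

[HS] L. Hadassi and M. Sodin, *Taylor coefficients and zeroes of entire functions of exponential type*, arXiv:2504.13104 (2025).
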